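\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hmarginratio=1:1,vmarginratio=1:1,textwidth=17cm,textheight=21cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\renewcommand{\div}{\operatorname{div}}

\title[A short proof of Schauder estimates with degenerate or singular weights]
{A short proof of the Schauder estimates for parabolic equations with degenerate or singular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $C^{0,\alpha}$ and $C^{1,\alpha}$ estimates of Audrito, Fioravanti and Vita for parabolic equations with weight $(\e^2+y^2)^{a/2}$, $a>-1$. Both estimates, their uniformity in $\e\in[0,1)$ and the pointwise conormal condition follow from one Campanato iteration, which is the same at interior and boundary points. The quantity we iterate is the $L^2$ distance from an affine function, plus a penalty on the conormal derivative of that function. The argument rests on energy estimates and quotes no regularity theory, not even for uniformly parabolic equations.
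\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the regularity, up to the hyperplane $\Sigma=\{y=0\}$, of weak solutions to
\begin{equation}\label{eq:main}
\begin{cases}
\rho_\e^a\partial_tu-\div(\rho_\e^aA\D u)=\rho_\e^af+\div(\rho_\e^aF)&\text{in }Q_1^+,\\
\rho_\e^a(A\D u+F)\cdot e=0&\text{on }\partial^0Q_1^+,
\end{cases}
\qquad \rho_\e^a(y):=(\e^2+y^2)^{a/2},
\end{equation}
where $a>-1$ and $\e\in[0,1)$. For $\e=0$ the weight is $y^a$, which is degenerate on $\Sigma$ if $a>0$ and singular if $a<0$. We write $X=(z,t)=(x,y,t)\in\R^N\times\R\times\R$ with $N\ge1$, and $e:=e_{N+1}$; $\D$ and $\div$ act on $z$. If $B_r\subset\R^{N+1}$ is the ball of radius $r$ about the origin, we put $Q_r:=B_r\times(-r^2,r^2)$ and $\partial^0Q_r^+:=Q_r\cap\Sigma$, while $B_r^+$ and $Q_r^+$ are the parts of $B_r$ and $Q_r$ where $y>0$. The matrix $A$ is symmetric and, for some $0<\lambda\le\Lambda$,
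\begin{equation}\label{eq:ell}
\lambda|\xi|^2\le A(X)\xi\cdot\xi\le\Lambda|\xi|^2\qquad\text{for all }\xi\in\R^{N+1},\ X\in Q_1^+.
\end{equation}

For $|a|<1$, H\"older continuity with some small exponent is part of the theory of $A_2$ weights \cite{FKS82,CS85}. Sharp $C^{0,\alpha}$ and $C^{1,\alpha}$ estimates for all $a>-1$, uniform in $\e$, were proved by Sire, Terracini and Vita \cite{STV21} for elliptic equations, and by Audrito, Fioravanti and Vita \cite{AFV24} for \eqref{eq:main}. The proof in \cite{AFV24} combines weighted Sobolev inequalities, a De Giorgi iteration, a Liouville theorem, two blow-up arguments for $\e>0$, and an approximation theory to reach $\e=0$.

The works closest to ours follow a more direct route. Dong and Phan \cite{DP23} obtained Lipschitz and Schauder type estimates for the model equation with weight $y^a$ by Moser's iteration, tangential differentiation and a bootstrap in the normal variable (see \cite{BD25} for systems). Building on this, Dong, Jeon and Vita \cite{DJV24} and Dong and Jeon \cite{DJ26} applied Campanato's method \cite{Cam66} in the elliptic and parabolic settings, respectively. In particular, \cite{DJ26} recovers the $C^{1,\alpha}$ regularity for \eqref{eq:main} with $\e=0$ and $f=0$; it also covers systems and much rougher coefficients, which we do not consider. There the excess is a mean oscillation of first derivatives, defined differently at radii above and below the distance from $\Sigma$. A boundary estimate is matched with an interior one, the solution is first assumed to be Lipschitz, and the regularity in time requires a further argument.

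\subsection*{Main results}
Our purpose is to give a simpler proof of the following statement. It is \cite[Theorem 1.1]{AFV24}, including the $\e$-stability \cite[Theorems 6.1 and 7.1]{AFV24}. Throughout, $a^\pm:=\max\{\pm a,0\}$ and
\[
n:=N+3+a^+.
\]

\begin{theorem}\label{thm:main}
Let $a>-1$ and $\e\in[0,1)$, let $A$ satisfy \eqref{eq:ell}, and let $u$ be a weak solution to \eqref{eq:main} (Definition \ref{def:sol}).
\begin{enumerate}
\item[(i)] Let $A$ be continuous in $Q_1^+\cup\partial^0Q_1^+$, $f\in L^p(Q_1^+,\rho_\e^a)$ with $p>n/2$, and $F\in L^q(Q_1^+,\rho_\e^a)^{N+1}$ with $q>n$. If $\alpha\in(0,1)$ and $\alpha\le\min\{2-n/p,\,1-n/q\}$, then
\begin{equation}\label{eq:C0}
\|u\|_{C^{0,\alpha}_p(Q_{1/2}^+)}\le C\big(\|u\|_{L^2(Q_1^+,\rho_\e^a)}+\|f\|_{L^p(Q_1^+,\rho_\e^a)}+\|F\|_{L^q(Q_1^+,\rho_\e^a)}\big).
\end{equation}
\item[(ii)] Let $f\in L^p(Q_1^+,\rho_\e^a)$ with $p>n$, let $\alpha\in(0,1)$ with $\alpha\le1-n/p$, and let $A,F\in C^{0,\alpha}_p(Q_1^+)$. Then
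\begin{equation}\label{eq:C1}
\|u\|_{C^{1,\alpha}_p(Q_{1/2}^+)}\le C\big(\|u\|_{L^2(Q_1^+,\rho_\e^a)}+\|f\|_{L^p(Q_1^+,\rho_\e^a)}+\|F\|_{C^{0,\alpha}_p(Q_1^+)}\big),
\end{equation}
and $(A\D u+F)\cdot e=0$ on $\partial^0Q_{1/2}^+$.
\end{enumerate}
The constant $C$ is independent of $\e$. It depends only on $N,a,\lambda,\Lambda,p,\alpha$, on $q$ and the modulus of continuity of $A$ in $Q_{7/8}^+$ in case (i), and on $\|A\|_{C^{0,\alpha}_p(Q_1^+)}$ in case (ii).
\end{theorem}

The modulus of continuity is not listed among the parameters in \cite{AFV24}, where $A$ is kept fixed during the proof. The constant must depend on it, see Remark \ref{rem:modulus}.

We freeze the coefficients as in \cite{Cam66} and approximate $u$ by affine functions $\ell(z)$ at a geometric sequence of scales, as in \cite{Caf89}. The obstacle is that affine functions need not solve the frozen problem. Fix a point $X_0$ at height $y_0\ge0$, and let $A_0=A(X_0)$ and $\kappa=A_0\D\ell\cdot e$. Then $\ell$ leaves an error of order $|\kappa|/y$ in the equation and $|\kappa|$ in the boundary condition. At scale $r$, these errors are worth $r^2|\kappa|/y_0$ if $r\ll y_0$, and $r|\kappa|$ otherwise. We therefore allow all affine functions, but add this amount to the excess:
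\begin{equation}\label{eq:excess}
E(u,r):=\min_{\ell}\Big\{\|u-\ell\|_r+\frac{r^2}{r+y_0}\,|A_0\D\ell\cdot e|\Big\}.
\end{equation}
Here $\|\cdot\|_r$ is the weighted $L^2$ mean on a cylinder of radius $r$ about $X_0$.

This excess is the new ingredient. For solutions of the frozen problem it decays like $r^2$, uniformly in the center, the scale and $\e$ (Proposition \ref{pro:decay}). One iteration then gives all of Theorem \ref{thm:main}, directly for weak solutions and with the regularity in time included. To prove the decay we use tangential differentiation and a bootstrap in $y$. This idea is taken from \cite{DP23}; in the form used here it needs no previous bound on the solution. The only outside results we use are Lions' existence theorem, the unweighted Sobolev embedding and Lebesgue's differentiation theorem.

\subsection*{Structure of the paper}
Section \ref{sec:setting} fixes the notation and records two energy estimates. Section \ref{sec:decay} proves the decay of the excess for constant coefficients, and Section \ref{sec:holder} deduces Theorem \ref{thm:main}.

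\section{Functional setting}\label{sec:setting}
In Sections \ref{sec:setting} and \ref{sec:decay}, $\omega$ is any positive multiple of $\rho_\e^a$ with $\e\in[0,\infty)$; this family of weights is invariant under dilations. In these two sections, constants depend only on $N,a,\lambda,\Lambda$ and on their subscripts, and $\simeq$ means comparability up to such constants.

\subsection{Weights and cylinders}
Since $y\omega'/\omega=ay^2/(\e^2+y^2)$ lies between $0$ and $a$, we have
\begin{equation}\label{eq:weight}
\Big|\frac{\omega'(y)}{\omega(y)}\Big|\le\frac{|a|}{y},\qquad
\Big(\frac sy\Big)^{a^+}\le\frac{\omega(s)}{\omega(y)}\le\Big(\frac sy\Big)^{-a^-}\qquad\text{for }0<s\le y.
\end{equation}
Note that $a^-<1$. Given $X_0=(z_0,t_0)=(x_0,y_0,t_0)$ with $y_0\ge0$, set
\[
T_r:=\{(x,t):|x-x_0|<r,\ |t-t_0|<r^2\},\qquad J_r:=(y_0-r,y_0+r)\cap(0,\infty),
\]
\[
K_r=K_r(X_0):=\{(x,t)\in T_r,\ y\in J_r\},\qquad d\mu:=\omega(y)\,dz\,dt,\qquad
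\|u\|_r^2:=\frac1{\mu(K_r)}\int_{K_r}|u|^2d\mu.
\]
An \emph{affine function} always means an affine function of $z$ alone.

\begin{lemma}\label{lem:measure}
We have $\mu(K_r)\simeq r^{N+3}\omega(y_0+r)$. Moreover, for $0<s\le r$, $u\in L^2(K_r,\mu)$ and $\ell$ affine,
\begin{equation}\label{eq:doubling}
\|u\|_s\le C(r/s)^{n/2}\|u\|_r,\qquad |\ell(z_0)|+r|\D\ell|\le C\|\ell\|_r.
\end{equation}
\end{lemma}

\begin{proof}
Let $b=y_0+r$. The function $(y/b)^{-a^-}$ is nonincreasing, so its mean on $J_r$ is at most its mean on $(0,b)$, which is $1/(1-a^-)$. By \eqref{eq:weight}, this gives the upper bound for $\mu(K_r)$. The lower bound holds because $\omega\simeq\omega(b)$ on $K':=K_r\cap\{y>y_0+r/2\}$. The first inequality in \eqref{eq:doubling} follows, since $\omega(y_0+s)\ge(s/r)^{a^+}\omega(y_0+r)$. Finally, $C\|\ell\|_r$ bounds the unweighted $L^2$ mean of $\ell$ on $K'$, and the second inequality follows by scaling and the equivalence of norms on affine functions.
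\end{proof}

\subsection{Parabolic H\"older spaces}
Let $d_p((z,t),(z',t')):=(|z-z'|^2+|t-t'|)^{1/2}$. With suprema taken over the domain under consideration,
\[
\|u\|_{C^{0,\alpha}_p}:=\sup|u|+\sup_{X\ne Y}\frac{|u(X)-u(Y)|}{d_p(X,Y)^\alpha},\qquad
\|u\|_{C^{1,\alpha}_p}:=\sup|u|+\|\D u\|_{C^{0,\alpha}_p}+\sup_{z,\,t\ne t'}\frac{|u(z,t)-u(z,t')|}{|t-t'|^{(1+\alpha)/2}}.
\]

\subsection{Weak solutions}
For a bounded open set $D\subset\{y>0\}$, let $H^1(D,\omega)$ be the completion of $C^\infty(\overline D)$ in the norm $(\int_D(u^2+|\D u|^2)\,\omega\,dz)^{1/2}$. We write $K_r=D_r\times I_r$, with $I_r=(t_0-r^2,t_0+r^2)$.

\begin{definition}\label{def:sol}
Let $f,F\in L^2(\mu)$. We say that $u$ is a \emph{solution with data $(A,f,F)$} in $K_r$ if $u\in L^2(I_r;H^1(D_r,\omega))$ and
\begin{equation}\label{eq:weak}
\int_{\{y>0\}}\big(-u\,\partial_t\phi+(A\D u+F)\cdot\D\phi\big)\,d\mu=\int_{\{y>0\}}f\phi\,d\mu
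\end{equation}
for all smooth $\phi$ with compact support in $\{(x,t)\in T_r,\ |y-y_0|<r\}$. A \emph{weak solution to \eqref{eq:main}} is a function $u\in L^2(-1,1;H^1(B_1^+,\omega))$ satisfying \eqref{eq:weak} for all $\phi\in C_c^\infty(Q_1)$, with $\omega=\rho_\e^a$.
\end{definition}

Test functions may be nonzero on $\Sigma$, and this encodes the boundary condition. The definition in \cite{AFV24} also asks that $u\in L^\infty(-1,1;L^2(B_1^+,\omega))$, which we shall not need.

\begin{lemma}\label{lem:energy}
Let $A$ satisfy \eqref{eq:ell} in $K_r$, and let $f,F\in L^2(K_r,\mu)$.
\begin{enumerate}
\item[(a)] If $u$ is a solution with data $(A,f,F)$ in $K_r$ and $r/2\le s<r$, then
\[
\|\D u\|_s\le C\big((r-s)^{-1}\|u\|_r+r\|f\|_r+\|F\|_r\big).
\]
\item[(b)] If $A$ is constant, there is a solution $w$ with data $(A,f,F)$ in $K_r$ such that $\|w\|_r\le C(r^2\|f\|_r+r\|F\|_r)$.
\end{enumerate}
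\end{lemma}

\begin{proof}
(a) Take a test function $0\le\eta\le1$ with $\eta=1$ on $K_s$ and $|\D\eta|^2+|\partial_t\eta|\le C(r-s)^{-2}$. By density we may use $\phi=(\eta^2u^\delta)^\delta$ in \eqref{eq:weak}, where the superscript denotes mollification in $t$ with an even kernel. As $\delta\to0$ we get
\[
\int\eta^2(A\D u+F)\cdot\D u\,d\mu=\int\big(\eta\,\partial_t\eta\,u^2-2\eta u(A\D u+F)\cdot\D\eta+\eta^2fu\big)\,d\mu,
\]
and we conclude by \eqref{eq:ell}, Young's inequality and $\mu(K_s)\simeq\mu(K_r)$.

(b) Lions' theorem \cite[Chapter III]{Sho97} reads as follows. Let $\mathcal V\subset\mathcal H$ be separable Hilbert spaces with dense and continuous inclusion, and let $\mathcal B$ be a bounded bilinear form on $\mathcal V$ with $\mathcal B(\psi,\psi)+\lambda|\psi|_{\mathcal H}^2\ge\lambda|\psi|_{\mathcal V}^2$. For every $L\in L^2(I_r;\mathcal V')$ there is $w\in L^2(I_r;\mathcal V)\cap H^1(I_r;\mathcal V')$, vanishing at the initial time, with $w'+\mathcal B(w,\cdot)=L$; moreover, $|w|_{\mathcal H}^2$ is absolutely continuous with derivative $2\langle w',w\rangle$.

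We choose $\mathcal V=H^1(D_r,\omega)$, $\mathcal H=L^2(D_r,\omega)$, $\mathcal B(w,\psi)=\int_{D_r}A\D w\cdot\D\psi\,\omega\,dz$ and $L\psi=\int_{D_r}(f\psi-F\cdot\D\psi)\,\omega\,dz$. Then $w$ satisfies \eqref{eq:weak}, and by Young's inequality
\[
\frac d{dt}|w|_{\mathcal H}^2\le r^{-2}|w|_{\mathcal H}^2+r^2|f|_{\mathcal H}^2+\lambda^{-1}|F|_{\mathcal H}^2.
\]
Since $|I_r|=2r^2$, Gronwall's lemma gives $|w(t)|_{\mathcal H}^2\le C\int_{K_r}(r^2f^2+|F|^2)\,d\mu$. It remains to integrate over $I_r$.
\end{proof}

\section{Decay estimates for constant coefficients}\label{sec:decay}
Fix $X_0$ with $y_0\ge0$ and a constant symmetric matrix $A_0$ satisfying \eqref{eq:ell}, and define $E$ by \eqref{eq:excess}. The minimum is attained by \eqref{eq:doubling}, and $E(\cdot,r)$ is a seminorm. As $r^2/(r+y_0)$ increases with $r$, we also have
\begin{equation}\label{eq:Ebasic}
E(u,r)\le\|u\|_r,\qquad E(u,s)\le C(r/s)^{n/2}E(u,r)\quad\text{for }0<s\le r.
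\end{equation}

\begin{proposition}\label{pro:decay}
If $v$ is a solution with data $(A_0,0,0)$ in $K_r$, then
\[
E(v,s)\le C(s/r)^2E(v,r)\qquad\text{for }0<s\le r.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Normalization.} By \eqref{eq:Ebasic} we are free to replace $r$ by $r/4$, so we may assume that $y_0\le r/2$ or $y_0\ge2r$. After a parabolic dilation, and after multiplying $\omega$ and $v$ by constants, we may assume
\[
r=1,\qquad\omega(y_0+1)=1,\qquad E(v,1)\le1.
\]
Then $\mu(K_1)\simeq1$, and by \eqref{eq:Ebasic} it suffices to prove that $E(v,s)\le Cs^2$ for $s\le1/2$.

Let $\ell$ attain $E(v,1)$, and put $h:=v-\ell$ and $\kappa:=A_0\D\ell\cdot e$, so that $\|h\|_1\le1$ and $|\kappa|\le1+y_0$. Define
\[
V:=A_0\D h+g(y)e,\qquad g:=\begin{cases}\kappa&\text{if }y_0\le1/2,\\ \kappa(1-1/\omega)&\text{if }y_0\ge2.\end{cases}
\]
In the second case $|\log\omega|\le4|a|/y_0$ on $J_1$, by \eqref{eq:weight}. Hence $|g|\le C$ on $J_1$ in both cases. The difference $A_0\D v-V$ is a constant vector orthogonal to $e$, plus $\kappa e/\omega$ in the second case, where test functions vanish at both ends of $J_1$. It therefore integrates to zero against $\D\phi\,d\mu$, and so $h$ is a solution with data $(A_0,0,ge)$.

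From now on we only use this equation in $K_{7/8}$, the bound on $\kappa$, and $\|h\|_{7/8}\le C$. All three survive a mollification $h^\delta$ of $h$ in $(x,t)$, and $E(h^\delta+\ell,s)\to E(v,s)$ by \eqref{eq:Ebasic}. So we may assume that $h$ is a smooth function of $(x,t)$ with values in $H^1(J_1,\omega)$.

\smallskip
\emph{Step 2: Tangential derivatives.} Let $\eta$ be a cut-off function. Testing with $\eta^2\partial_th$, and using $2V\cdot\D\partial_th=\partial_t(A_0^{-1}V\cdot V)$, we find
\[
\int\eta^2(\partial_th)^2d\mu=\int\big(\eta\,\partial_t\eta\,A_0^{-1}V\cdot V-2\eta\,\partial_th\,V\cdot\D\eta\big)\,d\mu.
\]
Together with Young's inequality and Lemma \ref{lem:energy}(a), this gives
\[
\|\D h\|_s+\|\partial_th\|_s\le C_{s,s'}(1+\|h\|_{s'})\qquad\text{for }3/4\le s<s'\le7/8.
\]
Let $\partial^\beta$ denote derivatives in $(x,t)$ only. For $\beta\ne0$, $\partial^\beta h$ is a solution with data $(A_0,0,0)$, so it satisfies the same inequality. By induction, $\|\partial^\beta h\|_{3/4}+\|\D\partial^\beta h\|_{3/4}\le C_\beta$ for all $\beta$. For $y\in J:=J_{1/2}$, set
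\[
m_k(y):=\max_{|\beta|\le k}\ \sup_{(x,t)\in T_{1/2}}\big(|\partial^\beta h|+|\D\partial^\beta h|\big)(x,y,t).
\]
The Sobolev embedding in $T_{3/4}$, applied for a.e.\ $y$, gives $\int_Jm_k^2\,\omega\,dy\le C_k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mk}
\int_Jm_k\,\omega\,dy\le C_k\qquad\text{for every }k.
\end{equation}

\smallskip
\emph{Step 3: We claim that $m_k\le C_k$ a.e.\ in $J$, for every $k$.} Let $U:=V\cdot e$ and $G:=\partial_th-\sum_{i=1}^N\partial_{x_i}V_i$. Taking test functions of the form $\phi_1(x,t)\phi_2(y)$, we obtain for each $(x,t)$
\begin{equation}\label{eq:ode}
\partial_y(\omega U)=\omega G,\qquad\text{and}\qquad \omega U=\int_0^y\omega G\,ds\quad\text{if }y_0\le1/2.
\end{equation}
The second identity holds because $\phi_2(0)$ is arbitrary in that case. Both hold for $\partial^\beta U$ and $\partial^\beta G$ as well. Since $A_0e\cdot e\ge\lambda$ and $|g|\le C$,
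\[
|\partial_y\partial^\beta h|\le C\big(1+|\D_x\partial^\beta h|+|\partial^\beta U|\big).
\]
To bound $m_k$ it is thus enough to bound $\partial^\beta h$, $\D_x\partial^\beta h$ and $\partial^\beta U$ for $|\beta|\le k$. For such $\beta$ we have, in $K_{1/2}$, $|\partial^\beta U|\le C(1+m_k)$ and
\begin{equation}\label{eq:normal}
|\partial_y\partial^\beta h|+|\partial_y\D_x\partial^\beta h|+\omega^{-1}|\partial_y(\omega\,\partial^\beta U)|\le Cm_{k+1}.
\end{equation}

If $y_0\ge2$ or $a\le0$, then $\omega\ge1/C$ on $J$. By \eqref{eq:mk} and \eqref{eq:normal}, the functions $\partial^\beta h$, $\D_x\partial^\beta h$ and $\omega\,\partial^\beta U$ are bounded in $W^{1,1}(J)\subset L^\infty(J)$, uniformly in $(x,t)\in T_{1/2}$. The claim follows.

Suppose instead that $y_0\le1/2$ and $a>0$. Then $J=(0,b)$ with $1/2\le b\le1$, $\omega$ is increasing, and $(y/2)^a\le\omega\le1$ on $J$. The previous argument, applied on $(b/2,b)$, bounds $\partial^\beta h$ and $\D_x\partial^\beta h$ at $y=b$. We now integrate \eqref{eq:normal}, starting from $b$ for these two functions and from $0$ for $\omega\,\partial^\beta U$. For every $\tau\in[0,1]$ we get
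\begin{equation}\label{eq:boot}
m_k(y)\le C_k+C\int_J\min\Big\{1,\frac{\omega(s)}{\omega(y)}\Big\}\,m_{k+1}(s)\,ds
\le\frac{C_k}{\omega(y)^\tau}\Big(1+\int_Jm_{k+1}\,\omega^\tau ds\Big),
\end{equation}
because $\min\{1,\zeta\}\le\zeta^\tau$ for $\zeta>0$. Fix an integer $j>a$, so that $\int_J\omega^{-1/j}\le C$. By \eqref{eq:boot}, if the bounds $\int_Jm_k\,\omega^\tau\le C_k$ hold for all $k$, then they also hold for all $k$ with $\tau-1/j$ in place of $\tau$. They hold for $\tau=1$ by \eqref{eq:mk}, and hence for $\tau=0$ after $j$ steps. Now \eqref{eq:boot} with $\tau=0$ proves the claim.

\smallskip
\emph{Step 4: Taylor expansion.} The bound on $m_1$ shows that $\D h$, $\partial_tv$, $\D\partial_tv$, $\D\D_xv$ and $G$ are bounded by $C$ in $K_{1/2}$. The function $W:=A_0\D v\cdot e$ satisfies
\begin{equation}\label{eq:flux}
|W|\le Cy\qquad\text{in }K_{1/2}.
\end{equation}
Indeed, if $y_0\ge2$, then $|W|\le C+|\kappa|\le Cy$. If $y_0\le1/2$, then $W=U$, and \eqref{eq:ode} and \eqref{eq:weight} give $|W|\le C\int_0^y(s/y)^{-a^-}ds\le Cy$.

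In both cases $\omega(W-U)$ is constant, so $\partial_yW=G-(\omega'/\omega)W$ by \eqref{eq:ode}. This is bounded, by \eqref{eq:weight} and \eqref{eq:flux}. As $\D\D_xv$ is bounded and $A_0e\cdot e\ge\lambda$, so is $\partial_{yy}v$. Therefore
\[
|\partial_tv|+|\D\partial_tv|+|\D^2v|\le C\qquad\text{in }K_{1/2},
\]
and $v$ and $\D v$ extend continuously to the closure of this convex set. The affine function $\tilde\ell(z):=v(X_0)+\D v(X_0)\cdot(z-z_0)$ satisfies $|v-\tilde\ell|\le Cs^2$ in $K_s$ for $s\le1/2$, and $|A_0\D\tilde\ell\cdot e|\le Cy_0$ by \eqref{eq:flux}. Hence
\[
E(v,s)\le Cs^2+\frac{s^2}{s+y_0}\,Cy_0\le Cs^2.\qedhere
\]
\end{proof}

\section{H\"older estimates for solutions and their gradients}\label{sec:holder}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove both parts together, with $\gamma:=\alpha$ in case (i) and $\gamma:=1+\alpha$ in case (ii). Now $\omega=\rho_\e^a$, and constants may depend on the quantities listed in the theorem. By linearity, we may assume that the sum of norms on the right of \eqref{eq:C0} or \eqref{eq:C1} is at most $1$. Let $\sigma$ be a nondecreasing modulus of continuity of $A$ in $Q_{7/8}^+$ with respect to $d_p$. In case (ii) we take $\sigma(r)=Cr^\alpha$.

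\smallskip
\emph{Step 1: The data.} Fix $X_0\in\overline{Q_{1/2}^+}$ and let $A_0:=A(X_0)$. In case (ii), until the end of Step 3, we replace $u$ and $F$ by $u+\xi\cdot z$ and $F-A\xi$, where $\xi:=A_0^{-1}F(X_0)$. This leaves $A\D u+F$ unchanged, keeps the norms of $u$ and $F$ bounded by $C$, and gives $F(X_0)=0$.

For $r\le1/4$ we have $K_r\subset Q_{7/8}^+$. Also $\mu(K_r)\ge r^n/C$, by Lemma \ref{lem:measure}, \eqref{eq:weight} and $\omega(1)\simeq1$. Since $p,q>2$, H\"older's inequality gives $\|f\|_r\le Cr^{-n/p}$, and $\|F\|_r\le Cr^{-n/q}$ in case (i). In case (ii), $\|F\|_r\le Cr^\alpha$. By the assumptions on $\alpha$, in both cases
\begin{equation}\label{eq:data}
r^2\|f\|_r+r\|F\|_r\le Cr^\gamma\qquad\text{for }r\le1/4.
\end{equation}

\smallskip
\emph{Step 2: Freezing the coefficients.} Let $r\le1/4$, and let $\ell_r$ attain $E(r):=E(u,r)$. In $K_{r/2}$, $u$ is a solution with data $(A_0,f,F+(A-A_0)\D u)$. Let $w$ be the solution with the same data given by Lemma \ref{lem:energy}(b). By \eqref{eq:data}, and by Lemma \ref{lem:energy}(a) applied to $u-\ell_r(z_0)$,
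\[
\|w\|_{r/2}\le Cr^\gamma+C\sigma(r)\,r\|\D u\|_{r/2}\le Cr^\gamma+C\sigma(r)\big(E(r)+r|\D\ell_r|\big).
\]
Proposition \ref{pro:decay} applies to $u-w$ in $K_{r/2}$. With \eqref{eq:Ebasic} and \eqref{eq:doubling}, it gives for $\theta\le1/2$
\[
E(\theta r)\le E(u-w,\theta r)+\|w\|_{\theta r}\le C_0\theta^2E(r)+C\theta^{-n/2}\|w\|_{r/2}.
\]
Since $\gamma<2$, we can fix $\theta$ so that $C_0\theta^2\le\theta^\gamma/2$. Then
\begin{equation}\label{eq:step}
E(\theta r)\le\tfrac12\theta^\gamma E(r)+C\sigma(r)\big(E(r)+r|\D\ell_r|\big)+Cr^\gamma.
\end{equation}

\smallskip
\emph{Step 3: Iteration.} Let $r_0\le1/4$ and $M\ge r_0^{-\gamma}\|u\|_{r_0}$; until they are chosen, constants do not depend on them. Put $r_k:=\theta^kr_0$ and $\ell_k:=\ell_{r_k}$. By \eqref{eq:doubling} and \eqref{eq:Ebasic},
\begin{equation}\label{eq:increments}
|\ell_0(z_0)|+r_0|\D\ell_0|\le CMr_0^\gamma,\qquad
|(\ell_{k+1}-\ell_k)(z_0)|+r_k|\D\ell_{k+1}-\D\ell_k|\le CE(r_k).
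\end{equation}
We show by induction that, for suitable $r_0$ and $M$,
\begin{equation}\label{eq:induction}
E(r_k)\le Mr_k^\gamma\qquad\text{for all }k\ge0.
\end{equation}
This is true for $k=0$. If it holds up to the index $k$, then \eqref{eq:increments} gives
\begin{equation}\label{eq:slope}
|\D\ell_k|\le CM\sum_{i=0}^kr_i^{\gamma-1}\le\begin{cases}CMr_k^{\gamma-1}&\text{in case (i)},\\ CMr_0^\alpha&\text{in case (ii)}.\end{cases}
\end{equation}
In both cases $\sigma(r_k)\,r_k|\D\ell_k|\le C\sigma(r_0)Mr_k^\gamma$, so \eqref{eq:step} yields
\[
E(r_{k+1})\le\big(\tfrac12M+C_1\sigma(r_0)M+C_1\big)\,r_{k+1}^\gamma.
\]
We choose $r_0$ with $C_1\sigma(r_0)\le1/4$, and then $M:=\max\{4C_1,\,r_0^{-\gamma}\|u\|_{r_0}\}$. This proves \eqref{eq:induction}. Note that $r_0$ is independent of $X_0$ and $\e$, and that $M\le C$.

By \eqref{eq:increments} and \eqref{eq:induction}, we can define the constant $P:=\lim_k\ell_k(z_0)$ in case (i), and the affine function $P:=\lim_k\ell_k$ in case (ii). Summing the increments, and using \eqref{eq:slope} in case (i), we get $|\ell_k-P|\le Cr_k^\gamma$ in $K_{r_k}$. Hence, using \eqref{eq:doubling} for intermediate radii,
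\begin{equation}\label{eq:pointwise}
\|u-P\|_r\le Cr^\gamma\quad\text{for }r\le r_0,\qquad |P(z_0)|+|\D P|\le C.
\end{equation}
If $y_0=0$ in case (ii), the penalty in \eqref{eq:excess} gives $|A_0\D\ell_k\cdot e|\le Mr_k^\alpha$, so that $A_0\D P\cdot e=0$. In case (ii) we now return to the original $u$ and $F$, and subtract $\xi\cdot z$ from $P$. Then \eqref{eq:pointwise} still holds, and
\begin{equation}\label{eq:bc}
\big(A(X_0)\D P+F(X_0)\big)\cdot e=0\qquad\text{if }y_0=0.
\end{equation}

\smallskip
\emph{Step 4: Conclusion.} Write $P_X$ for the function $P$ found at $X=(z,t)$. By \eqref{eq:pointwise} and Lebesgue's differentiation theorem for parabolic cylinders, $u(X)=P_X(z)$ for a.e.\ $X\in Q_{1/2}^+$. We take this as the definition of $u$ at every point of $\overline{Q_{1/2}^+}$.

Let $X=(z,t)$ and $Y=(z',t')$ be distinct points of this set, and let $r:=d_p(X,Y)$. We have $K_r(Y)\subset K_{2r}(X)\subset K_{3r}(Y)$, so these cylinders have comparable measures. If $r\le r_0/2$, then \eqref{eq:pointwise} at $X$ and at $Y$ shows that the $L^2(\mu)$ mean of $P_X-P_Y$ on $K_r(Y)$ is at most $Cr^\gamma$. By \eqref{eq:doubling},
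\begin{equation}\label{eq:final}
|u(Y)-u(X)-\D P_X\cdot(z'-z)|+r\,|\D P_Y-\D P_X|\le Cr^\gamma.
\end{equation}
This also holds for $r>r_0/2$, since $|u(X)|+|\D P_X|\le C$ at all points by \eqref{eq:pointwise}.

In case (i), $\D P_X=0$ and \eqref{eq:final} gives \eqref{eq:C0}. In case (ii), taking $t'=t$ shows that $u$ is differentiable in $z$, with $\D u(X)=\D P_X$. The second term in \eqref{eq:final} then bounds the $C^{0,\alpha}_p$ seminorm of $\D u$, and taking $z'=z$ gives $|u(z,t')-u(z,t)|\le C|t'-t|^{(1+\alpha)/2}$. This proves \eqref{eq:C1}, and \eqref{eq:bc} is the conormal condition.
\end{proof}

\begin{remark}\label{rem:modulus}
A smoothed version of Meyers' example \cite{Mey63} shows that the constant in \eqref{eq:C0} must depend on the modulus of continuity of $A$. Let $N=1$, $a=0$, $\delta>0$ and $\tau:=|z|^2/(\delta^2+|z|^2)$. Let $A_\delta(z)$ be the smooth matrix with eigenvalue $1$ in the radial direction and $1-2\tau+\frac54\tau^2\in[\frac15,1]$ in the angular one. A computation in polar coordinates shows that $u_\delta:=x(\delta^2+|z|^2)^{-1/4}$ solves \eqref{eq:main} with $A=A_\delta$, $f=0$ and $F=0$. These solutions are bounded by $1$. As $\delta\to0$ they converge to $x|z|^{-1/2}$, which is not in $C^{0,\alpha}_p(Q_{1/2}^+)$ for $\alpha>1/2$.
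\end{remark}

\end{document}
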